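\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\Borel}{\mathcal{B}}
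\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\UCB}{UCB}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hyperlinearity via unitary bases]{Hyperlinearity and near representations via unitary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahl and Schneider showed that the hyperlinear groups are exactly those with an essentially free amenable near representation. We give a short, self-contained proof of this theorem, for all four of their notions of near representation. Concentration of measure is replaced by an identity, which holds because every full matrix algebra has an orthonormal basis of unitaries. For the converse, we round an almost invariant density operator directly to unitary matrices, with no use of completely positive maps or dilation theory.
\end{abstract}

\subjclass[2020]{22D10, 20F69, 46L30}
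\keywords{Hyperlinear group, near representation, amenability, unitary basis, hypertrace}

\maketitle

\tableofcontents

\section{Introduction}

Sofic groups are modelled approximately by permutations of finite sets, and hyperlinear groups by unitary matrices (see~\cite{PestovKwiatkowska} for an introduction). Recent work has produced groups that are not hyperlinear~\cite{AlekseevLiuThom}, as well as hyperlinear groups that are not sofic~\cite{BurtonJuschenko}. This note concerns a description of hyperlinearity by a single infinite-dimensional object.

The prototype is due to Elek and Szab\'o~\cite[Corollary~4.2]{ElekSzabo}. They proved that soficity amounts to the existence of an essentially free near action preserving a \emph{probability charge}, that is, a finitely additive probability measure, defined on all subsets of a set. Pestov and Kwiatkowska~\cite{PestovKwiatkowska} asked for a hyperlinear counterpart, and Kahl and Schneider~\cite{KahlSchneider} found one, building on Bekka's amenable representations~\cite{Bekka}.

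To state their result, identify a set $X$ with the standard basis of $\ell^{2}(X)$. Every probability charge $\mu$ on the power set $\Pow(X)$ defines a state
\[
	\mu_{\bullet} \colon \, \B(\ell^{2}(X)) \, \longrightarrow \, \C, \quad a \, \longmapsto \, \int \langle x,ax \rangle \, \mathrm{d}\mu(x) .
\]
A state $\phi$ on $\B(H)$ is \emph{invariant} under a unitary $u$ if $\phi(u^{\ast}au) = \phi(a)$ for all $a \in \B(H)$. For a map $\pi$ from a group $G$ to a unitary group, we write
\[
	\partial\pi(g,h) \, \defeq \, \pi(gh)-\pi(g)\pi(h) \qquad (g,h \in G).
\]
A map $\pi \colon G \to \U(\ell^{2}(X))$ is a \emph{$\mu$-near representation} if $\mu_{\bullet}$ is invariant under every element of $\pi(G)$ and
\begin{equation}\label{eq:near}
	\forall g,h \in G \ \forall \epsilon \in \R_{>0} \colon \quad \mu(\{ x \mid \Vert \partial\pi(g,h)x \Vert \leq \epsilon \}) = 1 .
\end{equation}
It is called \emph{essentially free} if
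\begin{equation}\label{eq:free}
	\forall g \in G\setminus\{e\} \ \forall \epsilon \in \R_{>0} \colon \quad \mu(\{ x \mid \lvert \langle x,\pi(g)x \rangle \rvert \leq \epsilon \}) = 1 ,
\end{equation}
and we will call it \emph{separating} if
\begin{equation}\label{eq:separating}
	\forall g \in G\setminus\{e\} \ \exists \gamma \in \R_{>0} \colon \quad \mu(\{ x \mid \Vert x-\pi(g)x \Vert \geq \gamma \}) = 1 .
\end{equation}
Our purpose is to give a simple proof of the following theorem, which is \cite[Theorems~B and~6.4]{KahlSchneider}.

\begin{mainthm}[Kahl--Schneider; see Theorem~\ref{theorem:main}]\label{theorem:a}
A group is hyperlinear if and only if it has an essentially free $\mu$-near representation on $\ell^{2}(X)$, for some set $X$ and some probability charge $\mu$ on $\Pow(X)$. The same holds with `separating' in place of `essentially free'.
\end{mainthm}

Near representations can also be defined relative to a charge on the unit sphere $\Sph(H)$ of a Hilbert space $H$, a state on the algebra $\UCB(\Sph(H))$ of bounded uniformly continuous functions, or a state on $\B(H)$ (Definition~\ref{definition:variants}). With little extra work, our argument yields the corresponding result \cite[Theorems~C and~5.12]{KahlSchneider}.

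\begin{mainthm}[Kahl--Schneider; see Theorem~\ref{theorem:variants}]\label{theorem:b}
Both equivalences of Theorem~\ref{theorem:a} hold for each of these three notions of near representation.
\end{mainthm}

Let us compare the proofs. Starting from a hyperlinear group, one has to turn bounds on normalized traces into bounds at individual basis vectors. In~\cite{KahlSchneider} this is achieved by L\'evy's concentration inequality and the choice of a random basis. We let the matrix algebra act on itself by left multiplication instead. At a vector $x$ which is itself a unitary matrix, the diagonal coefficient of $a$ is \emph{equal} to the normalized trace of $a$, and such vectors include an orthonormal basis. So there is nothing to estimate. As a by-product, one can even achieve~\eqref{eq:free} with $\epsilon = 0$ (Remark~\ref{remark:exact}). Unitary bases are classical, going back to Weyl and Schwinger~\cite{Schwinger}, and matrix algebras with scalar diagonals are studied in~\cite{MMOR}. What we add is their application to this problem.

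For the converse, the proof in~\cite{KahlSchneider} quotes the theorem of Kirchberg~\cite{Kirchberg} and Ozawa~\cite[Theorem~6.1]{Ozawa} on approximating hypertraces by completely positive maps. It then dilates these maps by Stinespring's theorem and corrects the dilation by a perturbation lemma from~\cite{BCJM}. We use none of these results. We write down a finite-dimensional subspace of $H \otimes \ell^{2}(\N)$ and take polar parts of compressions to it, so that a single estimate suffices (Lemma~\ref{lemma:rounding}). This half of the proof streamlines a known method, and its ingredients are not ours. Day's convexity argument~\cite{Day}, the Powers--St{\o}rmer inequality~\cite{PowersStormer} and level sets in the manner of Namioka~\cite{Namioka} were combined by Connes~\cite{Connes}, and later by Bekka~\cite{Bekka}. The use of rational eigenvalues to treat all level sets at once is taken from Ozawa's proof of Kirchberg's theorem (see~\cite[Lemma~6.2.5]{BrownOzawa}, and cf.~\cite{Haagerup}).

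Everything needed is proved below. Apart from basic Hilbert space theory, we assume only the Hahn--Banach theorem, the duality between trace-class and bounded operators, ultrafilters and, for Theorem~\ref{theorem:b}, Haar measure on compact groups. We do not revisit the other results of~\cite{KahlSchneider}, on amenable bases, multiplicative states, and the properties of Haagerup and Kirchberg.

The note is arranged as follows. Section~\ref{section:hyperlinear} contains the two lemmata needed to construct near representations, and Section~\ref{section:states} recovers unitary matrices from an invariant state. Theorem~\ref{theorem:a} is proved in Section~\ref{section:criterion}, and Theorem~\ref{theorem:b} in Section~\ref{section:variants}.

\smallskip

\textbf{Conventions.} Hilbert spaces are complex, with inner products conjugate-linear on the left, and $\N = \{0,1,2,\ldots\}$. Groups may have any cardinality. We write $\tr$ for the usual trace, and $\Vert \cdot \Vert_{1}$ and $\Vert \cdot \Vert_{2}$ for the trace norm and the Hilbert--Schmidt norm. On a non-zero finite-dimensional Hilbert space $K$, we let $\tau \defeq \tr/\dim(K)$. For a linear map $a$ from $K$ to any Hilbert space, we put $\Vert a \Vert_{\HS} \defeq \tau(a^{\ast}a)^{1/2}$. This norm does not change if $a$ is multiplied by an isometry on the left or by a unitary on the right.

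\section{Hyperlinear groups and unitary bases}\label{section:hyperlinear}

We use the same definition as~\cite{KahlSchneider}. Let $\Pfin(G)$ be the set of finite subsets of a group $G$. Then $G$ is \emph{hyperlinear} if there is $\gamma \colon G\setminus\{e\} \to \R_{>0}$ with the following property: for all $E \in \Pfin(G)$ and $\epsilon \in \R_{>0}$, some non-zero finite-dimensional Hilbert space $K$ carries a map $\psi \colon G \to \U(K)$ with
\begin{itemize}
	\item[---\,] $\Vert \partial\psi(g,h) \Vert_{\HS} \leq \epsilon$ for all $g,h \in E$,
	\item[---\,] $\Vert 1-\psi(g) \Vert_{\HS} \geq \gamma(g)$ for all $g \in E\setminus\{e\}$.
\end{itemize}
Our first lemma is the standard amplification of Kirchberg~\cite{Kirchberg} and R\u{a}dulescu~\cite{Radulescu}.

\begin{lem}\label{lemma:amplification}
Let $G$ be hyperlinear, $E \in \Pfin(G)$ and $\epsilon \in \R_{>0}$. There are a non-zero finite-dimensional Hilbert space $K$ and a map $\psi \colon G \to \U(K)$ such that $\Vert \partial\psi(g,h) \Vert_{\HS} \leq \epsilon$ for all $g,h \in E$ and $\lvert \tau(\psi(g)) \rvert \leq \epsilon$ for all $g \in E\setminus\{e\}$.
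\end{lem}

\begin{proof}
Necessarily $\gamma \leq 2$. Choose $n \geq 1$ with $(1-\gamma(g)^{2}/4)^{n} \leq \epsilon^{2}$ for all $g \in E\setminus\{e\}$. Take $\theta \colon G \to \U(L)$ as in the definition, for $E$ and $\epsilon/n$, and put $\psi(g) \defeq (\theta(g) \oplus 1_{L})^{\otimes n}$. Changing one tensor factor at a time gives $\Vert \partial\psi(g,h) \Vert_{\HS} \leq n\Vert \partial\theta(g,h) \Vert_{\HS} \leq \epsilon$ for $g,h \in E$. If $g \in E\setminus\{e\}$, then $z \defeq \tau(\theta(g))$ satisfies $\lvert z \rvert \leq 1$ and $2-2\Re z = \Vert 1-\theta(g) \Vert_{\HS}^{2} \geq \gamma(g)^{2}$. Hence
\[
	\lvert \tau(\psi(g)) \rvert^{2} \, = \, \left\lvert \tfrac{1+z}{2} \right\rvert^{2n} \, \leq \, \left( \tfrac{1+\Re z}{2} \right)^{n} \, \leq \, \left( 1-\tfrac{\gamma(g)^{2}}{4} \right)^{n} \, \leq \, \epsilon^{2} . \qedhere
\]
\end{proof}

The next observation takes the place of measure concentration.

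\begin{lem}\label{lemma:unitary.basis}
Let $K$ be a non-zero finite-dimensional Hilbert space, and equip $\B(K)$ with the inner product $\langle x,y \rangle \defeq \tau(x^{\ast}y)$.
\begin{enumerate}
	\item\label{lemma:unitary.basis.1} If $a \in \B(K)$ and $x \in \U(K)$, then $\langle x,ax \rangle = \tau(a)$ and $\Vert ax \Vert_{\HS} = \Vert a \Vert_{\HS}$.
	\item\label{lemma:unitary.basis.2} $\U(K)$ contains an orthonormal basis for $\B(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{lemma:unitary.basis.1}) This is the unitary invariance of the trace.

(\ref{lemma:unitary.basis.2}) Let $(e_{j})_{j \in \Z/d\Z}$ be an orthonormal basis for $K$, and let $\zeta \defeq \exp(2\pi i/d)$. For $k,l \in \Z/d\Z$, define $w_{k,l} \in \U(K)$ by $w_{k,l}e_{j} \defeq \zeta^{lj}e_{j+k}$. These $d^{2}$ unitaries are orthonormal, since
\[
	\langle w_{k,l},w_{k',l'} \rangle \, = \, \tfrac{1}{d}\sum\nolimits_{j} \zeta^{(l'-l)j}\langle e_{j+k},e_{j+k'} \rangle \, = \, \delta_{k,k'}\delta_{l,l'} . \qedhere
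\]
\end{proof}

\section{From invariant states to unitary matrices}\label{section:states}

The aim of this section is Proposition~\ref{proposition:converse}, which supplies the converse direction of both theorems. Throughout, $H$ is a Hilbert space, and $D$ is the convex set of positive finite-rank operators on $H$ of trace one. We begin with Day's argument.

\begin{lem}[cf.~\cite{Day,Connes}]\label{lemma:day}
Let $\phi$ be a state on $\B(H)$, invariant under each member of a finite set $S \subseteq \U(H)$. Let $T \subseteq \B(H)$ be finite and let $\eta \in \R_{>0}$. Then some $\rho \in D$ with rational eigenvalues satisfies
\[
	\Vert u\rho u^{\ast}-\rho \Vert_{1} < \eta \quad (u \in S), \qquad \lvert \tr(\rho a)-\phi(a) \rvert < \eta \quad (a \in T) .
\]
\end{lem}

\begin{proof}
The elements with rational eigenvalues are $\Vert \cdot \Vert_{1}$-dense in $D$, so we may ignore that requirement. Let $\B_{1}(H)$ denote the trace class. We must show that $0$ lies in the norm closure of the convex set
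\[
	\bigl\{ \bigl( (u\rho u^{\ast}-\rho)_{u \in S},\, (\tr(\rho a)-\phi(a))_{a \in T} \bigr) \bigm| \rho \in D \bigr\} \, \subseteq \, \B_{1}(H)^{S} \times \C^{T} .
\]
If not, the Hahn--Banach theorem provides $b_{u} \in \B(H)$ and $c_{a} \in \C$ such that
\[
	b \, \defeq \, \sum\nolimits_{u \in S} (u^{\ast}b_{u}u-b_{u}) + \sum\nolimits_{a \in T} c_{a}(a-\phi(a)1)
\]
satisfies $\Re\tr(\rho b) \geq 1$ for all $\rho \in D$. Taking $\rho$ of rank one shows that $\tfrac{1}{2}(b+b^{\ast}) \geq 1$. This contradicts $\phi(b) = 0$.
\end{proof}

\begin{lem}[Powers--St{\o}rmer~\cite{PowersStormer}]\label{lemma:powers.stormer}
If $r,s \in \B(H)$ are positive and of finite rank, then $\Vert r-s \Vert_{2}^{2} \leq \Vert r^{2}-s^{2} \Vert_{1}$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $(z_{j})$ for the range of $r-s$ with $(r-s)z_{j} = t_{j}z_{j}$. Positivity gives $\langle z_{j},(r+s)z_{j} \rangle \geq \lvert t_{j} \rvert$. As $r^{2}-s^{2} = r(r-s)+(r-s)s$, we obtain
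\[
	\Vert r^{2}-s^{2} \Vert_{1} \, \geq \, \sum\nolimits_{j} \lvert \langle z_{j},(r^{2}-s^{2})z_{j} \rangle \rvert \, = \, \sum\nolimits_{j} \lvert t_{j} \rvert \langle z_{j},(r+s)z_{j} \rangle \, \geq \, \sum\nolimits_{j} t_{j}^{2} . \qedhere
\]
\end{proof}

For $a \in \B(H)$, let $\widehat{a} \defeq a \otimes 1 \in \B(H \otimes \ell^{2}(\N))$. The subspace in the next lemma should be pictured as the region under the graph of the eigenvalues of $\rho$.

\begin{lem}\label{lemma:rounding}
Let $\rho \in D$ have rational eigenvalues. There is a non-zero finite-dimensional subspace $K$ of $H \otimes \ell^{2}(\N)$, with inclusion map $v$, such that
\begin{enumerate}
	\item\label{lemma:rounding.1} $\tau(v^{\ast}\widehat{a}v) = \tr(\rho a)$ for every $a \in \B(H)$,
	\item\label{lemma:rounding.2} for every $u \in \U(H)$ there is $w \in \U(K)$ with
	\[
		\Vert \widehat{u}v-vw \Vert_{\HS}^{2} \, \leq \, 2\Vert u\rho u^{\ast}-\rho \Vert_{1}^{1/2} .
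	\]
\end{enumerate}
\end{lem}

\begin{proof}
Take an orthonormal basis $Y$ for $H$ with $\rho y = \rho_{y}y$ for $y \in Y$, and an integer $n \geq 1$ such that every $n\rho_{y}$ is an integer. With $(e_{k})$ the standard basis of $\ell^{2}(\N)$, let
\[
	K \, \defeq \, \operatorname{span}\{ y \otimes e_{k} \mid y \in Y, \ 0 \leq k < n\rho_{y} \} .
\]
Then $\dim(K) = n$ and $\tau(v^{\ast}\widehat{a}v) = \sum_{y} \rho_{y}\langle y,ay \rangle$, which is~(\ref{lemma:rounding.1}).

For~(\ref{lemma:rounding.2}), consider the contraction $c \defeq v^{\ast}\widehat{u}v$. As $K$ is finite-dimensional, $c = w\lvert c \rvert$ for some $w \in \U(K)$. Since $\lvert c \rvert \geq \lvert c \rvert^{2}$,
\[
	\Vert \widehat{u}v-vw \Vert_{\HS}^{2} \, = \, 2-2\Re\tau(w^{\ast}c) \, = \, 2-2\tau(\lvert c \rvert) \, \leq \, 2-2\tau(c^{\ast}c) .
\]
Put $u_{yx} \defeq \langle y,ux \rangle$ for $x,y \in Y$. Summing the squared moduli of the entries of $c$, and using that the rows and columns of $u$ are unit vectors, we find
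\[
	\tau(c^{\ast}c) \, = \, \sum\nolimits_{x,y} \lvert u_{yx} \rvert^{2}\min\{\rho_{x},\rho_{y}\} , \qquad 2 \, = \, \sum\nolimits_{x,y} \lvert u_{yx} \rvert^{2}(\rho_{x}+\rho_{y}) .
\]
Let $r \defeq \rho^{1/2}$, so that $\Vert r \Vert_{2} = 1$ and $ur \pm ru$ has entries $u_{yx}(\sqrt{\rho_{x}} \pm \sqrt{\rho_{y}})$. By the Cauchy--Schwarz inequality and Lemma~\ref{lemma:powers.stormer},
\begin{align*}
	2-2\tau(c^{\ast}c) \, &= \, \sum\nolimits_{x,y} \lvert u_{yx} \rvert^{2}\lvert \rho_{x}-\rho_{y} \rvert \, \leq \, \Vert ur+ru \Vert_{2}\Vert ur-ru \Vert_{2} \\
	&\leq \, 2\Vert uru^{\ast}-r \Vert_{2} \, \leq \, 2\Vert u\rho u^{\ast}-\rho \Vert_{1}^{1/2} . \qedhere
\end{align*}
\end{proof}

Given a state $\phi$ on $\B(H)$, we write $\Vert a \Vert_{\phi} \defeq \phi(a^{\ast}a)^{1/2}$.

\begin{prop}\label{proposition:converse}
Let $G$ be a group, let $\pi \colon G \to \U(H)$ be a map, and let $\phi$ be a $\pi(G)$-invariant state on $\B(H)$. If $\Vert \partial\pi(g,h) \Vert_{\phi} = 0$ for all $g,h \in G$ and $\Vert 1-\pi(g) \Vert_{\phi} > 0$ for all $g \in G\setminus\{e\}$, then $G$ is hyperlinear.
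\end{prop}

\begin{proof}
Fix $E \in \Pfin(G)$ and $\delta \in (0,1]$, and let
\[
	A \, \defeq \, \{ \partial\pi(g,h) \mid g,h \in E \} \cup \{ 1-\pi(g) \mid g \in E \} .
\]
Take $\rho$ from Lemma~\ref{lemma:day}, with $S = \pi(E \cup EE)$, $T = \{ a^{\ast}a \mid a \in A \}$ and $\eta = \delta^{4}/4$. Lemma~\ref{lemma:rounding} gives $K$, $v$ and, for each $g \in G$, a unitary $\psi(g) \in \U(K)$ associated with $u = \pi(g)$. The errors $\Delta_{g} \defeq v\psi(g)-\widehat{\pi(g)}v$ satisfy $\Vert \Delta_{g} \Vert_{\HS} \leq \delta$ for $g \in E \cup EE$. Moreover, $\Vert \widehat{a}v \Vert_{\HS}^{2} = \tr(\rho a^{\ast}a)$, so that $\Vert \widehat{a}v \Vert_{\HS}$ is within $\delta$ of $\Vert a \Vert_{\phi}$ for every $a \in A$. Now
\begin{align*}
	v\,\partial\psi(g,h) \, &= \, (\partial\pi(g,h) \otimes 1)v + \Delta_{gh} - \Delta_{g}\psi(h) - \widehat{\pi(g)}\Delta_{h} , \\
	v(1-\psi(g)) \, &= \, ((1-\pi(g)) \otimes 1)v - \Delta_{g} .
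\end{align*}
Since $v$ is an isometry, it follows for all $g,h \in E$ that
\[
	\Vert \partial\psi(g,h) \Vert_{\HS} \, \leq \, 4\delta, \qquad \Vert 1-\psi(g) \Vert_{\HS} \, \geq \, \Vert 1-\pi(g) \Vert_{\phi}-2\delta .
\]
As $\delta$ can be arbitrarily small, $G$ is hyperlinear, with $\gamma(g) \defeq \tfrac{1}{2}\Vert 1-\pi(g) \Vert_{\phi}$.
\end{proof}

\section{The Kahl--Schneider criterion}\label{section:criterion}

We can now prove Theorem~\ref{theorem:a}. As in~\cite{ElekSzabo,KahlSchneider}, the charge will be an ultralimit of uniform measures on finite sets.

\begin{thm}\label{theorem:main}
For a group $G$, the following conditions are equivalent.
\begin{enumerate}
	\item\label{theorem:main.1} $G$ is hyperlinear.
	\item\label{theorem:main.2} For some set $X$ and probability charge $\mu$ on $\Pow(X)$, there is an essentially free $\mu$-near representation $\pi \colon G \to \U(\ell^{2}(X))$.
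	\item\label{theorem:main.3} For some set $X$ and probability charge $\mu$ on $\Pow(X)$, there is a separating $\mu$-near representation $\pi \colon G \to \U(\ell^{2}(X))$.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{theorem:main.1})$\Longrightarrow$(\ref{theorem:main.2}). Direct $I \defeq \Pfin(G) \times \N_{>0}$ by the product order, and let $\mathcal{F}$ be an ultrafilter on $I$ containing all sets $\{ i \mid i \geq i_{0} \}$ with $i_{0} \in I$. For $i = (E,k) \in I$, take $\psi_{i} \colon G \to \U(K_{i})$ from Lemma~\ref{lemma:amplification}, with $\epsilon = 1/k$. View $\B(K_{i})$ as a Hilbert space, with an orthonormal basis $X_{i} \subseteq \U(K_{i})$, according to Lemma~\ref{lemma:unitary.basis}. Then $X \defeq \bigsqcup_{i} X_{i}$ is an orthonormal basis for $H \defeq \bigoplus_{i} \B(K_{i})$, which we identify with $\ell^{2}(X)$. Define $\pi \colon G \to \U(H)$ and a probability charge $\mu$ on $\Pow(X)$ by
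\[
	\pi(g)(x_{i})_{i \in I} \, \defeq \, (\psi_{i}(g)x_{i})_{i \in I} , \qquad \mu(B) \, \defeq \, \lim\nolimits_{i \to \mathcal{F}} \tfrac{\lvert B \cap X_{i} \rvert}{\lvert X_{i} \rvert} .
\]
The projection $p_{i}$ onto the $i$-th summand commutes with $\pi(G)$, and
\[
	\mu_{\bullet}(a) \, = \, \lim\nolimits_{i \to \mathcal{F}} \tr(ap_{i})/\tr(p_{i}) \qquad (a \in \B(H)) ,
\]
so $\mu_{\bullet}$ is $\pi(G)$-invariant. By Lemma~\ref{lemma:unitary.basis}(\ref{lemma:unitary.basis.1}), every $x \in \U(K_{i}) \subseteq H$ satisfies
\begin{equation}\label{eq:pointwise}
	\Vert \partial\pi(g,h)x \Vert \, = \, \Vert \partial\psi_{i}(g,h) \Vert_{\HS} , \qquad \langle x,\pi(g)x \rangle \, = \, \tau(\psi_{i}(g)) .
\end{equation}
The first quantity tends to $0$ along $I$ for all $g,h \in G$, and so does the second for $g \neq e$. Thus each set in~\eqref{eq:near} and~\eqref{eq:free} contains $X_{i}$ for all large $i$, and hence has charge one.

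(\ref{theorem:main.2})$\Longrightarrow$(\ref{theorem:main.3}). For a unit vector $x$ and a unitary $u$,
\begin{equation}\label{eq:distance}
	\Vert x-ux \Vert^{2} \, \geq \, 2-2\lvert \langle x,ux \rangle \rvert .
\end{equation}
So~\eqref{eq:free} with $\epsilon = 1/2$ gives~\eqref{eq:separating} with $\gamma = 1$.

(\ref{theorem:main.3})$\Longrightarrow$(\ref{theorem:main.1}). The state $\phi \defeq \mu_{\bullet}$ is $\pi(G)$-invariant, and $\Vert a \Vert_{\phi}^{2} = \int \Vert ax \Vert^{2} \, \mathrm{d}\mu(x)$ for every operator $a$. Hence~\eqref{eq:near} gives $\Vert \partial\pi(g,h) \Vert_{\phi} = 0$, and~\eqref{eq:separating} gives $\Vert 1-\pi(g) \Vert_{\phi} > 0$ for $g \neq e$. Proposition~\ref{proposition:converse} applies.
\end{proof}

Because~\eqref{eq:pointwise} is exact, the freeness condition can be sharpened.

\begin{remark}\label{remark:exact}
In Theorem~\ref{theorem:main}(\ref{theorem:main.2}), one can arrange that
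\[
	\forall g \in G\setminus\{e\} \colon \quad \mu(\{ x \in X \mid x \perp \pi(g)x \}) = 1 .
\]
Indeed, let $i = (E,k)$. For $g \in E\setminus\{e\}$, the number $-k\tau(\psi_{i}(g))$ has modulus at most $1$, so it is a sum $\alpha_{g}+\beta_{g}$ of two numbers of modulus $1$. For all other $g$, put $\alpha_{g} = \beta_{g} = 1$. The map $\psi_{i}'(g) \defeq \psi_{i}(g)^{\oplus k} \oplus \alpha_{g}1_{K_{i}} \oplus \beta_{g}1_{K_{i}}$ has trace $0$ on $E\setminus\{e\}$, and $\Vert \partial\psi_{i}'(g,h) \Vert_{\HS}^{2} \leq k^{-2}+8/(k+2)$ for $g,h \in E$. Now run the construction with $\psi_{i}'$ in place of $\psi_{i}$.
\end{remark}

\section{Further notions of near representation}\label{section:variants}

It remains to treat the three variants introduced in~\cite[Section~5]{KahlSchneider}. We denote by $\Borel(\Sph(H))$ the Borel $\sigma$-algebra of the unit sphere of $H$.

\begin{definition}\label{definition:variants}
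Let $G$ be a group, $H$ a Hilbert space and $\pi \colon G \to \U(H)$ a map.
\begin{enumerate}
	\item[(a)] Let $\mu$ be a $\pi(G)$-invariant probability charge on $\Borel(\Sph(H))$. The terms \emph{$\mu$-near representation}, \emph{essentially free} and \emph{separating} are defined by~\eqref{eq:near}, \eqref{eq:free} and~\eqref{eq:separating}, with $x$ ranging over $\Sph(H)$.
	\item[(b)] Let $m$ be a $\pi(G)$-invariant state on $\UCB(\Sph(H))$. Then $\pi$ is an \emph{$m$-near representation} if $m(x \mapsto \Vert \partial\pi(g,h)x \Vert) = 0$ for all $g,h \in G$. It is \emph{essentially free} if $m(x \mapsto \lvert \langle x,\pi(g)x \rangle \rvert) = 0$ for all $g \neq e$, and \emph{separating} if $m(x \mapsto \Vert x-\pi(g)x \Vert) > 0$ for all $g \neq e$.
	\item[(c)] Let $\phi$ be a $\pi(G)$-invariant state on $\B(H)$. Then $\pi$ is a \emph{$\phi$-near representation} if $\Vert \partial\pi(g,h) \Vert_{\phi} = 0$ for all $g,h \in G$. It is \emph{essentially free} if $\phi(\pi(g)) = 0$ for all $g \neq e$, and \emph{separating} if $\Vert 1-\pi(g) \Vert_{\phi} > 0$ for all $g \neq e$.
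\end{enumerate}
\end{definition}

\begin{thm}\label{theorem:variants}
For a group $G$ and each of the types \textup{(a)}, \textup{(b)}, \textup{(c)}, the following conditions are equivalent.
\begin{enumerate}
	\item\label{theorem:variants.1} $G$ is hyperlinear.
	\item\label{theorem:variants.2} $G$ has an essentially free near representation of that type.
	\item\label{theorem:variants.3} $G$ has a separating near representation of that type.
\end{enumerate}
\end{thm}

\begin{proof}
We first pass from (a) to (b), and from (b) to (c), by setting
\[
	m(f) \, \defeq \, \int f \, \mathrm{d}\mu , \qquad \phi(a) \, \defeq \, m(x \mapsto \langle x,ax \rangle) .
\]
Both steps preserve invariance, the near representation property, essential freeness and separation. For the first step this is immediate from the definitions. For the second, it follows from $\langle x,u^{\ast}aux \rangle = \langle ux,aux \rangle$, from $\lvert \phi(a) \rvert \leq m(x \mapsto \lvert \langle x,ax \rangle \rvert)$, and from
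\[
	m(x \mapsto \Vert ax \Vert)^{2} \, \leq \, m\bigl(x \mapsto \Vert ax \Vert^{2}\bigr) \, = \, \Vert a \Vert_{\phi}^{2} \, \leq \, \Vert a \Vert \, m(x \mapsto \Vert ax \Vert) .
\]

(\ref{theorem:variants.1})$\Longrightarrow$(\ref{theorem:variants.2}). It suffices to treat type~(a). Keep $H$, $\pi$ and $\mathcal{F}$ from the proof of Theorem~\ref{theorem:main}. Let $\nu_{i}$ be the Haar probability measure on the compact group $\U(K_{i}) \subseteq \Sph(H)$, and put
\[
	\mu(B) \, \defeq \, \lim\nolimits_{i \to \mathcal{F}} \nu_{i}(B \cap \U(K_{i})) \qquad (B \in \Borel(\Sph(H))) .
\]
Each $\pi(g)$ acts on $\U(K_{i})$ as a left translation, so $\mu$ is $\pi(G)$-invariant. By~\eqref{eq:pointwise}, each set in~\eqref{eq:near} and~\eqref{eq:free} contains $\U(K_{i})$ for all large $i$, and hence has charge one.

(\ref{theorem:variants.2})$\Longrightarrow$(\ref{theorem:variants.3}). For type~(a), use~\eqref{eq:distance}. For type~(b), use~\eqref{eq:distance} together with $2\Vert x-ux \Vert \geq \Vert x-ux \Vert^{2}$. For type~(c), use $\Vert 1-u \Vert_{\phi}^{2} = 2-2\Re\phi(u)$.

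(\ref{theorem:variants.3})$\Longrightarrow$(\ref{theorem:variants.1}). It suffices to treat type~(c), which is Proposition~\ref{proposition:converse}.
\end{proof}

\end{document}
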